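\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}

\title[Quantizations of Teichm\"uller Spaces]
{The Quantizations of Teichm\"uller Spaces:\\
Uniqueness, and its Failure at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the families of local coordinate changes between the
Chekhov-Fock algebras of a punctured surface $S$, up to explicit changes
of generators. If $q$ is not a root of unity, the Chekhov-Fock family is
the only one as soon as $\chi(S)\le-2$. This settles the two surfaces
left open by H.~Bai. If $q^2$ has finite order $N\ge2$ and $\chi(S)<-2$,
there is exactly one family for each partition of the set of primes
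dividing $N$, so that uniqueness holds precisely when $N$ is a prime
power. For $q=1$ uniqueness fails, but it holds among Poisson families.
\end{abstract}

\maketitle

Throughout, $S$ is a connected oriented surface of finite type, with at
least one puncture and no boundary. The ground field $K$ is either $\C$,
with $q\in\C^*$, or $\C(q)$. An ideal triangulation $\lambda$ of $S$
determines a division algebra $\F_\lambda$ over $K$, with a generator
$X_j$ for each edge $j$ and with relations
$X_jX_k=q^{2\sigma_{jk}}X_kX_j$. The quantum Teichm\"uller space of
Chekhov-Fock \cite{CF} and Kashaev \cite{Kas}, in the algebraic form due
to Bonahon and Liu \cite{BL,Liu}, is obtained by identifying these
algebras with each other.

By a \emph{local family} we mean a collection of $K$-algebra isomorphisms
$\Psi_{\lambda\lambda'}\colon\F_{\lambda'}\to\F_\lambda$, one for each
pair of ideal triangulations, that satisfies
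$\Psi_{\lambda\lambda''}=\Psi_{\lambda\lambda'}\circ\Psi_{\lambda'\lambda''}$
and the Locality Condition of Section~\ref{s:local}. Our generators are
attached to edges and not to indices, so no reindexing axiom is needed.

\begin{theorem}[Chekhov-Fock, Kashaev, Liu; see \cite{Liu,Bai,Guo}]
\label{t:exist}
There is a local family $\Phi$ that is given on diagonal exchanges by the
formulas of Section~\ref{s:exch}.
\end{theorem}

Bai's uniqueness theorem \cite{Bai} states that, for $K=\C(q)$ and
$\chi(S)<-2$, every local family is conjugate to $\Phi$ by a substitution
$X_j\mapsto\xi X_j^{\pm1}$. He expected the same for the two surfaces with
$\chi(S)=-2$, the four-times punctured sphere and the twice-punctured
torus; Guo's survey \cite[\S3.1]{Guo} records this as unproved. Bai also
asked what happens at roots of unity, including $q=1$. We address both
questions.

The statement of \cite{Bai} first needs an amendment. A triangle is
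\emph{self-folded} if two of its sides are the same edge $r$, its
\emph{inner edge}; the third side $l$ is its \emph{loop}. The generator
$X_r$ is central. Given $\xi\in K^*$, $\varepsilon=\pm1$, a M\"obius
function $\mu\in K(X)$ and $\rho\in K(X)^*$, define an automorphism
$\Theta_\lambda$ of each $\F_\lambda$ by
\[
\Theta_\lambda(X_r)=\mu(X_r),\qquad
\Theta_\lambda(X_l)=\rho(X_r)X_l^{\varepsilon}
\]
for each self-folded triangle, and $\Theta_\lambda(X_j)=\xi
X_j^\varepsilon$ for all other edges. We call $\Theta$ a \emph{gauge}.
Gauges form a group. Conjugating $\Phi$ by any gauge gives a local family
(Lemma~\ref{l:gauge}), so $\mu$ and $\rho$ must be added to Bai's
statement when $S$ has at least two punctures. They were missed because a
pentagon with two adjacent sides identified carries two non-embedded
exchanges, and not one.

Suppose that $q^2$ has finite order $N\ge2$. A \emph{splitting set} is a
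set
\[
T=\{N/N_1,\dots,N/N_h\},\qquad N=N_1\cdots N_h,
\]
where the $N_k>1$ are pairwise coprime. Splitting sets correspond to
partitions of the set of primes dividing $N$. If $q$ is not a root of
unity, the only splitting set is by definition $T=\{1\}$. In
Section~\ref{s:exch} we construct a local family $\Phi^T$ for each $T$,
with $\Phi^{\{1\}}=\Phi$.

\begin{theorem}\label{t:main}
Let $q^2\ne1$. Assume either that $\chi(S)<-2$, or that $\chi(S)=-2$ and
$q$ is not a root of unity. Then the local families on $S$ are exactly the
families
\[
\Psi_{\lambda\lambda'}=
\Theta_\lambda\circ\Phi^T_{\lambda\lambda'}\circ\Theta_{\lambda'}^{-1},
\]
where $T$ is a splitting set and $\Theta$ is a gauge. Both $T$ and
$\Theta$ are determined by $\Psi$.

In particular, the Chekhov-Fock family is unique up to gauge if and only
if the order of $q^2$ is infinite or a prime power.
\end{theorem}

The first new family occurs for $N=6$ and $T=\{2,3\}$. In it, the factor
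$1+qX$ of the Chekhov-Fock formulas is replaced by
\[
\frac{1+qX+q^2X^2}{1+qX}.
\]

When $q^2=1$ the algebras are commutative. They carry the Weil-Petersson
bracket $\{X_j,X_k\}=\sigma_{jk}X_jX_k$.

\begin{theorem}\label{t:classical}
Let $q=1$ and $\chi(S)<-2$. There are local families that are not
conjugate to $\Phi$ by a gauge. However, every local family of Poisson
isomorphisms is conjugate to $\Phi$ by a gauge.
\end{theorem}

Uniqueness is false for $\chi(S)=-1$ \cite{Bai}. For $q^2\neq1$ this
leaves one case that we have not settled, namely $\chi(S)=-2$ with $q$ a
root of unity. The families $\Phi^T$ exist and are inequivalent there, but
we do not prove that there are no others.

Several ideas come from \cite{Bai}: testing a formula against a generator
outside its square, expanding the pentagon relation in a Laurent series,
and recovering an annular exchange from a pentagon. The behavior of $N$-th
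powers under $\Phi$ is known from \cite{BL}. At roots of unity the first
of Bai's tools cannot detect the central elements $X_j^N$, and for
$\chi(S)=-2$ there are too few outside generators. In both situations we
use in addition the fact that exchanges in disjoint squares commute.

\section{Chekhov-Fock algebras and Laurent expansions}\label{s:alg}

A triangle whose sides are $(j,k,l)$, in the cyclic order fixed by the
orientation, contributes $+1$ to each of $\sigma_{kj}$, $\sigma_{lk}$,
$\sigma_{jl}$. The antisymmetric matrix $\sigma$ is the sum of these
contributions, and we also regard it as a bilinear form on $\Z^n$, where
$n$ is the number of edges. Put $\omega=q^2$. The algebra $\F_\lambda$ is
the division algebra of fractions of the quantum torus with relations
$X_jX_k=\omega^{\sigma_{jk}}X_kX_j$. We write $N$ for the order of
$\omega$, with $N=0$ if this order is infinite; a congruence modulo $0$ is
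an equality.

For $m\in\Z^n$, the Weyl-ordered monomial is
\[
[m]=q^{-\sum_{j<k}\sigma_{jk}m_jm_k}X_1^{m_1}\cdots X_n^{m_n}.
\]
It does not depend on the numbering of the edges, and
$[m][m']=q^{\sigma(m,m')}[m+m']$. For each total order on the group
$\Z^n$, every $x\in\F_\lambda$ has a unique Laurent expansion $\sum
c_m[m]$ with well-ordered \emph{support} $\{m:c_m\neq0\}$; see
\cite{Cohn}. The support lies in a subgroup $L$ exactly when $x$ belongs
to the division subalgebra generated by the $[m]$ with $m\in L$. We say
that $x$ \emph{involves} $X_j$ if $m_j\ne0$ for some $m$ in its support.
Uniqueness of the expansion gives:
\begin{equation}\label{e:weight}
X_ex=\omega^kxX_e\quad\Longrightarrow\quad
\sum_j\sigma_{ej}m_j\equiv k \pmod N\ \text{ on the support of }x.
\end{equation}

For a non-zero rational function $f$ of one variable, $\ord f$ is its
order of vanishing at $0$, and $\deg f$ is the order of its pole at
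$\infty$. If $VU=\omega UV$, define $f_{(t)}$ for $t\in\Z$ by
$(f(U)V)^t=f_{(t)}(U)V^t$. For $t>0$,
\[
f_{(t)}(X)=f(X)f(\omega X)\cdots f(\omega^{t-1}X).
\]
For all $t$ we have $\ord f_{(t)}=t\ord f$ and $\deg f_{(t)}=t\deg f$.

\section{The Locality Condition}\label{s:local}

Following \cite{Bai}, the \emph{discrepancy span} $D=D(\lambda,\lambda')$
is the union of the closed triangles of $\lambda$ that are not triangles
of $\lambda'$. Primes denote generators of $\F_{\lambda'}$. The Locality
Condition has two parts.
\begin{enumerate}
\item If the edge $j$ is not in $D$, then
$\Psi_{\lambda\lambda'}(X_j')=X_j$.
\item If $j$ is in $D$, then $\Psi_{\lambda\lambda'}(X_j')$ is a rational
function of the generators attached to edges in $D$. This function is the
same for any two pairs of triangulations that are matched by an
orientation-preserving diffeomorphism between their discrepancy spans.
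\end{enumerate}

The words ``the same'' need a definition, because the commutation
relations between boundary edges of $D$ depend on the triangles outside
$D$. None is given in \cite{Bai}, where identities satisfied by these
functions are carried from one triangulation to another. We take the words
to mean that \emph{the Laurent expansions have the same coefficients
$c_m$}, for every order on the exponents. For $\chi(S)<-2$ we use only two
consequences, which do not depend on the choice of Weyl ordering:
corresponding functions have the same supports, and they are equal if the
variables that they involve satisfy the same relations.

The condition is imposed on the single surface $S$. One could instead
impose it on all surfaces at once, in the spirit of \cite[\S4]{BBL}. The
case $\chi(S)=-2$ would then follow from that of a larger surface, also at
roots of unity.

Let $s$ be a common edge of $\lambda$ and $\lambda'$. We say that
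$\Psi_{\lambda\lambda'}$ is \emph{homogeneous in $s$} if it commutes with
all rescalings of the generator of $s$. Equivalently, $m_s=\delta_{js}$ on
the support of each $\Psi_{\lambda\lambda'}(X_j')$. This property passes
to compositions and inverses. We say that $\Psi_{\lambda\lambda'}$ is
\emph{homogeneous} if it is homogeneous in each boundary edge of $D$.

\section{Diagonal exchanges}\label{s:exch}

Assume $\chi(S)\le-2$. A diagonal exchange replaces two triangles
$(i,a,b)$ and $(i,c,d)$ by $(i',b,c)$ and $(i',d,a)$. We write $X_i'$ for
the generator of $i'$. The sides $a,c$ of the square are \emph{positive}
and the sides $b,d$ are \emph{negative}; the inverse exchange reverses
these signs. If the four sides are distinct, the exchange is
\emph{embedded}. In that case
\[
\sigma_{ai}=\sigma_{ci}=1,\qquad \sigma_{bi}=\sigma_{di}=-1,\qquad
\sigma'_{ab}=\sigma_{ab}+1 .
\]
Locality applies in particular to the half-turn of the square, which swaps
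$a$ with $c$ and $b$ with $d$.

Since $\chi(S)\le-2$, at most one pair of sides is identified. If the pair
is opposite, the exchange is \emph{annular}. If it is adjacent, the span
is a once-punctured bigon. The exchange is then \emph{folding} if it
creates a self-folded triangle ($b=c$ or $d=a$), and \emph{unfolding} if
it is the inverse of a folding exchange.

For an exchange, Liu's formulas \cite{Liu} (see also \cite[\S2]{Guo}) read
$\Phi(X_i')=X_i^{-1}$ and $\Phi(X_j')=g_j(X_i)X_j$ for each side $j$,
where $g_j(X)$ is as follows:
\[
\begin{array}{ll}
1+qX & \text{if $j$ is one positive side},\\
(1+qX^{-1})^{-1} & \text{if $j$ is one negative side},\\
(1+qX)(1+q^3X) & \text{if } j=a=c,\\
(1+qX^{-1})^{-1}(1+q^3X^{-1})^{-1} & \text{if } j=b=d,\\
X & \text{if $j$ is two adjacent sides}.
\end{array}
\]

\begin{lemma}\label{l:construct}
For each splitting set $T$ there are isomorphisms
$\Phi^T_{\lambda\lambda'}$ that satisfy the composition law and have the
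following form on exchanges. They fix the generators outside the square,
send $X_i'$ to $X_i^{-1}$, and send $X_j'$ to $g_j^T(X_i)X_j$ for each
side $j$, where $g_j^T$ depends only on the position of $j$. If $j$ is two
adjacent sides, $g_j^T=X$. If $j$ is one positive side, $g^T_j$ is the
function $f^T$ characterized by
\begin{equation}\label{e:fT}
f^T_{(t)}(X)=1+q^{t^2}X^t\qquad\text{for all }t\in T.
\end{equation}
Moreover $f^T(0)=1$ and $\deg f^T=1$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. For $t\in T\cup\{N\}$, the $X_j^t$ generate a
division subalgebra $\F_\lambda^{(t)}$. It is the Chekhov-Fock algebra
with parameter $q^{t^2}$, whose square has order $N/t$. Let $\Phi^{(t)}$
be the family given by Theorem~\ref{t:exist} for this parameter.

The identity $\prod_{k=0}^{N-1}(1+q\omega^kX)=1+q^{N^2}X^N$ and the
formulas above show that $\Phi$ restricts to $\Phi^{(N)}$ on the central
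subfields $\F^{(N)}_\lambda$. Applying this fact with $q^{t^2}$ in place
of $q$, we see that every $\Phi^{(t)}$ restricts to $\Phi^{(N)}$.

For distinct $t,t'\in T$ we have $N\mid tt'$, so $\F^{(t)}_\lambda$ and
$\F^{(t')}_\lambda$ commute. Over $\F^{(N)}_\lambda$, the algebra
$\F_\lambda^{(t)}$ has a basis of monomials indexed by $t\Z^n/N\Z^n$. By
the Chinese remainder theorem, multiplication therefore identifies
$\F_\lambda$ with the tensor product of the $\F^{(t)}_\lambda$, $t\in T$,
over $\F_\lambda^{(N)}$. Define
\[
\Phi^T=\bigotimes_{t\in T}\Phi^{(t)}.
\]
The composition law is inherited from the factors. Since $\gcd T=1$, each
$X_j'$ is a product of integer powers of the $(X_j')^t$, and the formulas
follow. For the same reason \eqref{e:fT} determines $f^T$, its value at
$0$, and its degree.
\end{proof}

We use Hatcher's theorem \cite{Hat}: any two ideal triangulations are
joined by a sequence of exchanges that never removes one of their common
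edges.

\begin{lemma}\label{l:gauge}
For every splitting set $T$ and every gauge $\Theta$, the isomorphisms
$\Psi_{\lambda\lambda'}=
\Theta_\lambda\Phi^T_{\lambda\lambda'}\Theta_{\lambda'}^{-1}$ form a local
family. On embedded exchanges it does not depend on $\mu$ and $\rho$.
\end{lemma}

\begin{proof}
Let $\F^\circ_\lambda$ be the division subalgebra generated by the
interior edges of $D$. Join $\lambda$ to $\lambda'$ by exchanges inside
$D$. This shows that $\Phi^T$ fixes the generators outside $D$ and maps
$\F^\circ_{\lambda'}$ to $\F^\circ_\lambda$. It also shows that
$\Phi^T(X_s')=g_sX_s$ with $g_s\in\F_\lambda^\circ$ for each boundary edge
$s$. These data depend only on the two triangulations of $D$, and so do
all $\sigma_{jk}$ with $j$ interior.

A self-folded triangle in $D$ has both of its edges in the interior of
$D$, because a once-punctured monogon has only one triangulation. Hence
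$\Theta_\lambda$ preserves $\F_\lambda^\circ$ and acts on it in a way
determined by $D$. A self-folded triangle outside $D$ belongs to both
triangulations, so $\Psi$ fixes the generators outside $D$. For a boundary
edge $s$, we have $\Theta_\lambda(X_s)=zX_s^\varepsilon$, where $z$ is
either $\xi$ or a central element $\rho(X_r)$ fixed by $\Psi$. In both
cases $z$ cancels from the equation
$\Psi\Theta_{\lambda'}(X_s')=\Theta_\lambda\Phi^T(X_s')$, which becomes
\[
\Psi(X_s')^\varepsilon=\Theta_\lambda(g_s)X_s^\varepsilon .
\]
This proves Locality. The last assertion holds because an embedded square
contains no self-folded triangle.
\end{proof}

The converse part of Theorem~\ref{t:main} rests on the following
statement, which is proved in the next two sections.

\begin{proposition}[Main step]\label{p:main}
Under the hypotheses of Theorem~\ref{t:main}, let $\Psi$ be a local
family. After conjugation by a substitution
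$X_j\mapsto\xi X_j^\varepsilon$, it agrees with some $\Phi^T$ on all
embedded exchanges.
\end{proposition}

\section{Homogeneity of embedded exchanges}\label{s:hom}

In this section and the next, $\Psi$ is as in Proposition~\ref{p:main}.
We use it to identify all the $\F_\lambda$ with a single algebra $\F$.

\begin{proposition}\label{p:hom}
The family $\Psi$ is homogeneous on embedded exchanges.
\end{proposition}

It is enough to prove homogeneity in one side of one embedded exchange.
Indeed, the inverse exchange is then homogeneous in a side of the opposite
sign, and Locality does the rest.

\begin{lemma}\label{l:hex}
If $\chi(S)<-2$, some ideal triangulation contains a hexagon made of four
triangles, with nine distinct edges.
\end{lemma}

\begin{proof}
Glue sides $1,2,3$ of a hexagon to one triangle and sides $4,5,6$ to
another. If both triangles list their sides in the order opposite to that
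of the hexagon, we obtain five punctures. Reversing one of these orders
gives three punctures, and reversing both gives one. These are the three
surfaces with $\chi=-3$. We can add a puncture by subdividing an outer
triangle. We can add a handle by cutting along a side of the hexagon and
inserting a triangulated one-holed torus with two boundary edges. These
operations produce every surface with $\chi<-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hom} for $\chi(S)<-2$]
Divide the hexagon into squares $Q$ and $\bar Q$, with diagonals $i$ and
$e$ and common side $s$. By choosing the diagonals we can give $s$ either
sign in either square.

\medskip\noindent\emph{Step 1.}
Exchange $i$. The generator $X_e$ is unchanged. Before and after the
exchange, $\sigma_{es}=\pm1$, and $\sigma_{ej}=0$ for the other edges $j$
of $Q$. By \eqref{e:weight}, $m_s\equiv\delta_{js}\pmod N$ on the support
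of $X_j'$. By Locality this holds for each side of each embedded exchange.
If $N=0$ we are done, so assume $N\ge2$.

Put $Y_j=X_j^N$, and let $C$ be the field $\C(X_i,Y_a,Y_b,Y_c,Y_d)$. We
have shown that $X_i'\in C$, and that $X_j'=\phi_jX_j$ with $\phi_j\in C$
for each side $j$. Conjugation by $X_a$ acts on $C$ by the automorphism
$\alpha\colon X_i\mapsto\omega X_i$, and conjugation by $X_b$ acts by
$\alpha^{-1}$. Since $\sigma'_{ab}=\sigma_{ab}+1$, the relation between
$X_a'$ and $X_b'$ reads
\begin{equation}\label{e:ab}
\alpha(\psi)=\omega\psi,\qquad\text{where }\psi=\phi_a\,\alpha(\phi_b).
\end{equation}
The order $\nu_j$ of $\phi_j$ at $X_i=0$ can be read from a support, so it
depends only on the sign of $j$. By \eqref{e:ab},
$\nu_a+\nu_b\equiv1\pmod N$. Hence $\nu_j\neq0$ for at least one of the
two signs, and we call such a side \emph{active}. The element
\[
Y_j'=\phi_j\,\alpha(\phi_j)\cdots\alpha^{N-1}(\phi_j)\,Y_j
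\]
has order $N\nu_j$ at $X_i=0$. In particular it involves $X_i$ if $j$ is
active.

\medskip\noindent\emph{Step 2.}
Choose $e$ so that $s$ is active in $\bar Q$, and let $Y_s''$ be the value
of $Y_s$ after exchanging $e$. Let $j\ne s$ be an edge of $Q$. Its
generator is not affected by the exchange of $e$, whether or not $i$ has
been exchanged. So $\phi_j$ (or $X_i'$, if $j=i$) is an element of $C$
that is also a rational function of $X_i$, $Y_s''$ and the $Y_k$ of the
other three sides. All these elements commute, and $Y''_s$ involves $X_e$
while no element of $C$ does. Therefore the second expression does not
depend on $Y_s''$.

This applies to both signs of $s$ in $Q$. By Locality, for every embedded
exchange,
\[
X_i'\in\C(X_i)\qquad\text{and}\qquad\phi_j\in\C(X_i,Y_j).
\]

\medskip\noindent\emph{Step 3.}
Now let $s$ be active, with the same sign, in both squares. Write $Y=Y_s$
and $\phi=\phi_s$, and let $Y'$ and $Y''$ be the values of $Y$ after
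exchanging $i$ and $e$ respectively. Performing both exchanges in the two
possible orders gives
\[
\phi(X_e,Y')\,\phi(X_i,Y)=\phi(X_i,Y'')\,\phi(X_e,Y).
\]
Let $\ell(Y)X^\nu$ be the lowest term of $\phi(X,Y)$ in $X$. As $X_e\to0$,
the function $Y''$ tends to $0$ or to $\infty$. Comparing orders in $X_e$
shows that $\phi(X_i,Y'')$ has a finite non-zero limit $f(X_i)$, and that
\[
\phi(X_i,Y)=f(X_i)\,\ell(Y)/\ell(Y').
\]
Multiplying the $N$ conjugates of this equation under $\alpha$, we obtain
\[
H(Y')=f_{(N)}(X_i)\,H(Y),\qquad\text{where }H(Y)=Y\ell(Y)^N.
\]
Since $N\ge2$, both $0$ and $\infty$ are among the zeros and poles of $H$.
By comparing degrees, $Y'$ is a M\"obius function of $Y$ over $\C(X_i)$,
and it permutes these zeros and poles. There cannot be a third one, since
$Y'$ would then be independent of $X_i$. Thus $\ell$ is a monomial, and a
non-zero power of $Y'/Y$ equals $f_{(N)}(X_i)$. It follows that $\phi$ is
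independent of $Y$, so the exchange is homogeneous in $s$.
\end{proof}

When $\chi(S)=-2$ there is no such hexagon. We compare instead the
different ways of completing a square to the whole surface.

\begin{lemma}\label{l:small}
Suppose that $q$ is not a root of unity.
\begin{enumerate}
\item On the twice-punctured torus, embedded exchanges are homogeneous.
\item On the four-times punctured sphere, folding exchanges are
homogeneous. More precisely, if $b=c$, the element $P=X_iX_b$ is central
and $X_i'\in K(P)X_i^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=X_i$. We first show that in each case the formulas involve the
boundary generators only through a single monomial $w$.

For (1), glue a second square, with diagonal $e$, along $a,b,c,d$. Of the
six cyclic orders of these sides around the second square, $(d,c,b,a)$
gives a sphere and the five others give $S$. The numbers
$\sigma_{ej}=\pm1$ alternate along the chosen order. Apply
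\eqref{e:weight} and Locality to the orders $(a,b,c,d)$, $(a,b,d,c)$ and
$(a,c,b,d)$. We find that $m_a=m_b=m_c=m_d$ on the supports of $X_i'$ and
of the $X_j'X_j^{-1}$. Let $w$ be the Weyl-ordered product of
$X_a,X_b,X_c,X_d$, and put $R=K$ and $k=2$. From now on use only the order
$(a,b,c,d)$. Its two diagonals give two completions, in which
$X_aw=\omega^\tau wX_a$ with $\tau=0$ and $\tau=-2$.

For (2), the square is a once-punctured bigon with positive side $a$ and
negative side $d$. Its complement is another such bigon, which has three
triangulations. In the one without a self-folded triangle, an interior
edge $e$ has $\sigma_{ea}=-\sigma_{ed}=\pm1$. Hence $m_a=m_d$ on the
supports of $X_i'$, $X_b'$, $X_a'X_a^{-1}$ and $X_d'X_d^{-1}$. Let $w$ be
the Weyl-ordered product of $X_a,X_d$, and put $R=K(P)$ and $k=1$. The
three completions have $\tau=\sigma_{ad}=0,1,-1$.

In both cases the new interior generators lie in the commutative field
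$C=R(x,w)$. By Locality they are the same elements of $C$ for all these
completions. Let $\beta$ be the $R$-automorphism of $C$ given by
$x\mapsto qx$ and $w\mapsto q^\tau w$. Conjugation by the generator of a
boundary edge of sign $\pm$ acts on $C$ as $\beta^{\pm2}$. Locality and
the multiplication rule for Weyl monomials give, for such an edge,
\[
X_j'=\beta^{\pm1}(F_\pm)X_j,
\]
where $F_+,F_-\in C$ do not depend on $\tau$. The commutation relations
after the exchange become
\[
\beta^2(X_i')=\omega^{-1}X_i',\qquad \beta^2(F_+F_-)=\omega F_+F_-,
\]
together with $\beta^2(X_b')=X_b'$ in case (2). These hold for two
different values of $\tau$. Therefore $X_i'\in Rx^{-1}$ and $F_+F_-\in
Rx$, and $X_b'\in R$ in case (2). It follows that the exchange sends $w$
to an element of $R^*x^kw$. It remains to show that $F=F_+$ is independent
of $w$.

Choose the edge $e$ above so that $a$ is a negative side of its square.
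The exchange of $e$ is of the same type as that of $i$, and has the same
monomial $w$. We mark its other data with bars. Computing the generator of
$a$ after both exchanges, in the two possible orders, and using
$F_-\in Rx/F$, we get
\begin{equation}\label{e:square}
F^\sharp(x,w)\,\bar F^\sharp(\bar x,w)=
\bar F^\sharp(\bar x,zx^kw)\,F^\sharp(x,\bar z\bar x^kw)
\end{equation}
with $z\in R^*$ and $\bar z\in\bar R^*$. Here $\sharp$ indicates that the
arguments are multiplied by powers of $q$, which may differ from one
occurrence to another.

Let $w^hF_0(x)$ be the lowest term of $F$ in $w$. The orders at $x=0$ of
the lowest terms of \eqref{e:square} give $kh=0$. So, if $F$ depends on
$w$, then $F=F_0(x)(1+G(x)w^t+\cdots)$ with $t>0$ and $G\ne0$. The terms
of order $t$ in \eqref{e:square} give
\[
c_1G^\sharp(x)+c_2\bar G^\sharp(\bar x)=
z_1x^{kt}\bar G^\sharp(\bar x)+z_2\bar x^{kt}G^\sharp(x),
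\]
where $c_1,c_2$ are powers of $q$, $z_1\in R^*$ and $z_2\in\bar R^*$. If
$G$ has a pole at $0$, the lowest terms in $x$ force $z_2\bar x^{kt}$ to
be a constant, which is absurd. If $G(0)=0$, setting $x=0$ gives $\bar
G=0$. Otherwise, setting $x=\bar x=0$ gives $c_1G(0)+c_2\bar G(0)=0$. As
$R\cap\bar R=K$, we then have $G(0)=\bar G(0)$ and $c_1=-c_2$. This is
impossible since $q$ is not a root of unity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hom} for $\chi(S)=-2$]
Only the sphere remains. Triangulate it by three self-folded triangles
attached to a central triangle. Remove one of them, with loop $s$, and cut
along the inner edges $r,r'$ of the other two. We obtain a pentagon with
sides $s,r,r,r',r'$. Four of its five exchanges are folding or unfolding,
and they are homogeneous in $s$ by Lemma~\ref{l:small}. The fifth is
embedded and has $s$ as a side. It is the inverse of the composition of
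the other four, so it is homogeneous in $s$.
\end{proof}

\section{Proof of Proposition \ref{p:main}}\label{s:pent}

By Proposition~\ref{p:hom} and Locality, there are $f,g,h\in K(X)$ such
that every embedded exchange is given by $X_i'=h(X_i)$, by
$X_j'=f(X_i)X_j$ for $j=a,c$, and by $X_j'=g(X_i)X_j$ for $j=b,d$.

\begin{lemma}\label{l:fgh}
For some $\eta\in K^*$ we have $h(X)=\eta X^{-1}$ and
$g(X)=f(\eta X^{-1})^{-1}$. The function
$\psi(X)=f(X)/f(\eta\omega^{-1}X^{-1})$ satisfies
$\psi(\omega X)=\omega\psi(X)$. In particular
$\ord f+\deg f\equiv1\pmod N$.
\end{lemma}

\begin{proof}
The inverse exchange gives $h(h(X))=X$ and $g(h(X))f(X)=1$. The relation
between $X_a'$ and $X_i'$ gives $h(\omega X)=\omega^{-1}h(X)$. So the
M\"obius function $h$ is $\eta X^{-1}$, or else $N=2$ and $h=\eta X$. The
computation leading to \eqref{e:ab} applies to $\psi(X)=f(X)g(\omega X)$,
and shows that $\ord f+\ord g\equiv1\pmod N$. If $h=\eta X$, this
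contradicts $\ord f+\ord g=0$.
\end{proof}

Consider a pentagon made of three triangles, whose sides may be
identified, and number its cycle of five exchanges by $k\in\Z/5$. Let
$u_k$ be the generator of the diagonal removed at step $k$, and let $v_k$
be that of the other diagonal just before this step. We run the cycle in
the direction for which the other diagonal is a positive side; if this
holds at one step, it holds at the next. Thus $v_ku_k=\omega u_kv_k$. If
step $k$ is embedded, then
\begin{equation}\label{e:step}
v_{k+1}=\eta u_k^{-1},\qquad u_{k+1}=f(u_k)v_k .
\end{equation}

Between steps $0$ and $1$ the two diagonals have a common vertex in the
pentagon. Let $s$ be the side opposite this vertex. It is a negative side
at steps $0$ and $1$, it is a positive side at step $3$, and it is not a
side of the squares of steps $2$ and $4$. If a pentagon is obtained by
cutting a once-punctured triangle along an edge, we take the puncture as
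this common vertex. When the three sides of the triangle are distinct,
steps $0,1,3$ are then embedded, step $2$ is folding and step $4$ is
unfolding. We call this a \emph{punctured-triangle pentagon}. One exists
whenever $S$ has at least two punctures: fill in one of them, triangulate,
and put it back in a triangle that is not self-folded.

\begin{lemma}\label{l:equation}
There are a pentagon whose steps $0,1,3$ are embedded, a central subfield
$Z$ of $\F$, and non-zero $f_0,f_1,f_2,f_4\in Z(X)$ with
$f_0,f_1\in Z^*f$, such that the following hold. The elements $U=u_1$ and
$V=u_0^{-1}$ generate a quantum torus over $Z$ with $VU=\omega UV$, the
side $s$ is identified with no other side,
$u_4\in Z^*U^{-1}f(V^{-1})$, and
\begin{equation}\label{e:pent}
f_2\bigl(f_1(U)V\bigr)=V\,f_4\bigl(U^{-1}f_0(V^{-1})\bigr)\,U .
\end{equation}
If $\chi(S)<-2$, we can take $Z=K$, all steps embedded, and all
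$f_k=\eta f$.
\end{lemma}

\begin{proof}
Suppose that steps $0,1,3$ are embedded, and that
\[
u_3\in Z(u_2)v_2,\qquad u_0\in Z(u_4)v_4,\qquad v_0\in Zu_4^{-1}.
\]
Going forward, $u_2=f_1(U)V$ and $u_3=f_2(u_2)U^{-1}$. Going backward,
$u_4=U^{-1}f_0(V^{-1})$ and $u_3=Vf_4(u_4)$. This is \eqref{e:pent}.

If $\chi(S)<-2$, use three triangles of the hexagon of Lemma~\ref{l:hex}.
On the four-times punctured sphere, use a punctured-triangle pentagon and
let $Z$ be the center of $\F$. The three conditions then follow from
Lemma~\ref{l:small}. The monomials in $U,V$ are linearly independent over
$Z$ because $\omega$ has infinite order.

On the twice-punctured torus, take $Z=K$. Glue together two annuli, each
made of two triangles, and use one annulus together with a triangle of the
other. This pentagon has one annular exchange, which we number $2$, and
four embedded ones. The sides absent from step $2$ are identified with no
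others. By \eqref{e:step}, $u_3$ lies in the division algebra generated by
$U,V$, which is also generated by $u_2,v_2$. The generator $X_s$ is
unchanged by step $2$. It commutes with $u_2$, and it skew-commutes with
$v_2$ and $u_3$ by the same factor $\omega^{\pm1}$. So $u_3\in K(u_2)v_2$
by \eqref{e:weight}.
\end{proof}

The next lemma is valid for every $\omega$.

\begin{lemma}\label{l:expand}
Suppose that \eqref{e:pent} holds, with $\ord f_1\ne\deg f_1$ and
$\deg f_0\ne0$. Then $\deg f_0=\deg f_4=1$ and $\ord f_2=0$. Write
\[
f_0(X)=X\sum_{k\ge0}a_kX^{-k},\qquad
f_4(X)=X\sum_{k\ge0}b_kX^{-k},\qquad
f_2(X)=\sum_{k\ge0}c_kX^k .
\]
Then $c_0=\omega^{-1}a_0b_0$. Let $\Sigma$ be the additive semigroup
generated by the $k\ge1$ with $(a_k,b_k,c_k)\ne(0,0,0)$. If $t\in\Sigma$
is not a sum of two elements of $\Sigma$, then $(f_1)_{(t)}=A+BX^t$ with
$AB\neq0$.
\end{lemma}

\begin{proof}
Expand both sides of \eqref{e:pent} in $V$, with coefficients in $Z(U)$.
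The lowest term on the left is a scalar multiple of $(f_1)_{(m)}(U)V^m$,
where $m=\ord f_2$. It is not a monomial unless $m=0$. On the right, the
argument of $f_4$ has non-zero order $-\deg f_0$, so $f_4$ can be expanded
term by term. The lowest term is a scalar multiple of
$U^{1-e}V^{1-e\deg f_0}$, where $e=\deg f_4$ if $\deg f_0>0$ and
$e=\ord f_4$ otherwise. Hence $m=0$, $e=1$ and $\deg f_0=1$. Equating the
lowest terms gives $c_0=\omega^{-1}a_0b_0$.

Put $A(V)=\sum a_kV^k$. The right side is
\[
\sum_{k\ge0}b_k\,V\bigl(U^{-1}V^{-1}A(V)\bigr)^{1-k}U
=\sum_{k\ge0}b_k\,U^kV^k\,\Pi_k(V).
\]
Here $\Pi_k$ is a power of $\omega$ times a product of series
$A(\omega^jV)^{\pm1}$, with a single factor $A(\omega^jV)$ when $k=0$. The
exponents in $\Pi_k$ lie in $\Sigma\cup\{0\}$. For $t$ as in the
statement, only $k=0$ and $k=t$ can therefore contribute to $V^t$. This
gives
\[
c_t\,(f_1)_{(t)}(U)=z_1a_t+z_2b_tU^t,\qquad z_1,z_2\in Z^*.
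\]
Since $(a_t,b_t,c_t)\neq(0,0,0)$, we have $c_t\ne0$. Since $(f_1)_{(t)}$
is not a monomial, $a_tb_t\ne0$.
\end{proof}

\begin{lemma}\label{l:binom}
Let $f\in K(X)$ with $f(0)=1$. Call $t\ge1$ \emph{admissible} if
$f_{(t)}=1+\gamma_tX^t$ for some $\gamma_t\neq0$.
\begin{enumerate}
\item If $N=0$, then only $t=1$ can be admissible.
\item If $N\ge1$ and $t$ is admissible, then $t$ divides $N$, it is
coprime to $N/t$, and $f_{(N)}=1-(-\gamma_t)^{N/t}X^N$.
\item If $N\ge1$ and $t\ne t'$ are admissible, then $N/t$ and $N/t'$ are
coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orders of $f_{(t)}$ at the points of an orbit of multiplication by
$\omega$ add up to a multiple of $t$. The zeros of $1+\gamma_tX^t$ are
simple and lie in distinct orbits, so $t=1$.

(2) Let $e=\gcd(t,N)$. Then
\[
(f_{(N)})^t=\prod_{j=0}^{N-1}f_{(t)}(\omega^jX)
=\bigl(1-(-\gamma_t)^{N/e}X^{tN/e}\bigr)^e .
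\]
The zeros of this $t$-th power have multiplicity $e$. So $e=t$, and the
formula for $f_{(N)}$ follows. On the other hand
$f_{(N)}=\prod_{j=0}^{N/t-1}(1+\gamma_t\omega^{jt^2}X^t)$. Its zeros are
simple, so $\omega^{t^2}$ has order $N/t$. This means that $t$ is coprime
to $N/t$.

(3) We may assume that $t'$ does not divide $t$. The polynomial
$f_{(tt')}=\prod_{j=0}^{t'-1}(1+\gamma_t\omega^{jt^2}X^t)$ is, by
symmetry, a polynomial in $X^{t'}$. Its coefficient of $X^t$ thus
vanishes, which forces $\omega^{t^2t'}=1$. So $N/t$ divides $t'$, and $t'$
is coprime to $N/t'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We first check that $\ord f\ne\deg f$. If $N=0$, this follows from
Lemma~\ref{l:fgh}. If $N\ge2$, all five steps of our pentagon are
embedded, and $u_{k+1}u_{k-1}=\eta f(u_k)$. Suppose that $\ord f=\deg
f=e$. Expand the $u_k$ in $U$ and $V$, and let $m^{(k)}\in\Z^2$ be their
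least exponents for some order. Inductively, $m^{(k-1)}$ and $m^{(k)}$
form a basis of $\Z^2$, and $m^{(k+1)}+m^{(k-1)}=e\,m^{(k)}$. The matrix
$\left(\begin{smallmatrix}e&-1\\1&0\end{smallmatrix}\right)$ would then
have order $5$, which is impossible in $\mathrm{SL}_2(\Z)$.

From here on we use only the composition law, the first part of Locality,
and the shape of the formulas obtained so far. These are preserved under
conjugation by $X_j\mapsto\xi X_j^{\varepsilon}$. Conjugating by
$X_j\mapsto X_j^{-1}$ replaces $f(X)$ by $f(\omega^{-1}X^{-1})^{-1}$, and
so interchanges $\ord f$ and $\deg f$. We may therefore assume
$\deg f\neq0$.

Lemmas~\ref{l:equation} and \ref{l:expand} give $\deg f=1$. They also give
$\ord f=0$ if $\chi(S)<-2$, and Lemma~\ref{l:fgh} gives the same if
$\chi(S)=-2$. Let $T$ be the set of elements of $\Sigma$ that are not sums
of two elements of $\Sigma$. The function $f(X)/X$ has order $-1$, and the
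exponents of its expansion at infinity lie in the group generated by $T$.
Hence $T$ is non-empty and $\gcd T=1$.

Put $\kappa=f(0)$. Every $t\in T$ is admissible for $f/\kappa$. If $N=0$,
then $T=\{1\}$ and $f=\kappa(1+q\xi X)$ for some $\xi\in K^*$.

If $N\ge2$, discard $N$ from $T$ if it occurs. By Lemma~\ref{l:binom} the
numbers $N/t$ are pairwise coprime divisors of $N$, and their product is
$N$ since $\gcd T=1$. So $T$ is a splitting set. By
Lemma~\ref{l:binom}(2), applied to $f/\kappa$ and to $f^T$, the number
$(\gamma_tq^{-t^2})^{N/t}$ does not depend on $t\in T$. The map
$\zeta\mapsto(\zeta^t)_{t\in T}$ identifies the group of $N$-th roots of
unity with the product of the groups of $(N/t)$-th roots of unity. Hence
there is $\xi\in\C^*$ with $\gamma_t=q^{t^2}\xi^t$ for all $t\in T$. By
\eqref{e:fT}, $f(X)=\kappa f^T(\xi X)$.

In either case, after rescaling the generators we have $f=\kappa f^T$. It
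remains to prove that $\eta=\kappa=1$.

Apply Lemma~\ref{l:fgh} to $\Psi$ and to $\Phi^T$. It shows that
$f^T(\eta X)/f^T(X)$ is invariant under $X\mapsto\omega X$. By
\eqref{e:fT}, so is $(1+q^{t^2}\eta^tX^t)/(1+q^{t^2}X^t)$ for each
$t\in T$. Since $\omega^t\ne1$, we get $\eta^t=1$ for all $t\in T$. Thus
$\eta=1$.

If $\chi(S)<-2$, the relation $c_0=\omega^{-1}a_0b_0$ holds both when all
$f_k$ equal $\kappa f^T$ and when they all equal $f^T$. So
$\kappa=\kappa^2$, and $\kappa=1$.

If $\chi(S)=-2$, we have $f=\kappa(1+qX)$ and
$g=\kappa^{-1}(1+qX^{-1})^{-1}$. Following $X_s$ around the pentagon gives
$f(u_3)g(u_1)g(u_0)=1$, that is,
\[
1+qu_3=\kappa(1+qV)(1+qU^{-1}).
\]
With $W=U^{-1}(1+qV^{-1})$, this can be written as
\[
qu_3=(\kappa-1)+\kappa qV(1+qW).
\]
Now $WV=\omega VW$. Also $Wu_3=\omega u_3W$, because $u_4\in Z^*W$ and
$v_4=u_3^{-1}$. Therefore $(\kappa-1)(1-\omega)=0$, and $\kappa=1$.
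\end{proof}

\section{Proof of the main Theorem \ref{t:main}}\label{s:proof}

By Lemma~\ref{l:gauge}, all the families in the statement are local. For
the converse we must treat the non-embedded exchanges.

\begin{lemma}\label{l:fold}
Let $S$ have at least two punctures, and let $\Psi$ be a local family.
Then $\Psi$ agrees with a gauge conjugate of some $\Phi^T$ on all embedded
exchanges and on one unfolding exchange.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:main}, we may assume that $\Psi=\Phi^T$ on embedded
exchanges. The conjugation needed for this does not change which
generators are involved in a formula, and that is all we will use from the
second part of Locality. Write $f=f^T$.

Take a punctured-triangle pentagon, and let $\lambda$ and $\lambda'$ be
the triangulations before and after step $3$. They share a self-folded
triangle, whose inner edge we call $r$. Label the square of step $3$ as in
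Section~\ref{s:exch}, so that the loop is $a$. Let $\hat\lambda$ and
$\hat\lambda'$ be obtained from $\lambda$ and $\lambda'$ by unfolding this
triangle. They are joined by the embedded steps $0$ and $1$. Consequently,
if we identify $\F_\lambda$ with $\F_{\lambda'}$ by $\Phi^T$, the two
automorphisms
\[
\Psi_{\lambda\hat\lambda}\,\Phi^T_{\hat\lambda\lambda}
\qquad\text{and}\qquad
\Psi_{\lambda'\hat\lambda'}\,\Phi^T_{\hat\lambda'\lambda'}
\]
are one and the same automorphism $\theta$.

By Locality, $\theta$ preserves the division algebra generated by
$X_r,X_a,X_b,X_i$ and fixes the other generators of $\lambda$. Likewise it
preserves the one generated by $X_r,X_a',X_d',X_i'$, or equivalently by
$X_r,X_a,X_d,X_i$, and fixes the other generators of $\lambda'$.

In particular $\theta$ fixes $X_c$ and $X_c'=f(X_i)X_c$. It therefore
fixes $f_{(t)}(X_i)=1+q^{t^2}X_i^t$ for all $t\in T$, and so it fixes
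$X_i$. Since it fixes $X_b'$, it fixes $X_b$ as well. Intersecting the two
invariant subalgebras, we see that $\theta(X_r)$ and $\theta(X_a)$ involve
only $X_r,X_a,X_i$. Equivalently, $\theta(X_r)$ and $\theta(X_a')$ involve
only $X_r,X_a',X_i'$.

The isomorphism $\Psi_{\lambda\hat\lambda}$ sends the two interior
generators of its bigon to $\theta(X_a)^{-1}$ and $\theta(X_aX_r)$, and
similarly for $\Psi_{\lambda'\hat\lambda'}$. In the first bigon these
images do not involve the side $b$, which follows the loop in the triangle
$(a,b,i)$. In the second they do not involve the side $d$, which precedes
the loop in the triangle $(a,i',d)$. By Locality, in both bigons they
involve neither side. Hence the two elements
\[
\theta(X_r)\qquad\text{and}\qquad
X_a^{-1}\theta(X_a)=(X_a')^{-1}\theta(X_a')
\]
lie in $K(X_r,X_a)\cap K(X_r,X_a')$. This intersection is $K(X_r)$, as one
sees by expanding in $X_a$: we have $(X_a')^k=f_{(k)}(X_i)X_a^k$, and
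$f_{(k)}$ is non-constant for $k\ne0$.

So $\theta(X_r)=\mu(X_r)$ and $\theta(X_a)=\rho(X_r)X_a$, and $\theta$
fixes all other generators of $\lambda$. Since $\theta$ is onto, $\mu$ is
a M\"obius function. The gauge with these $\mu,\rho$ and with
$\xi=\varepsilon=1$ has the required property. Indeed, by the proof of
Lemma~\ref{l:gauge}, self-folded triangles outside the span do not affect
the formulas.
\end{proof}

Let $\Psi$ be any local family. By Proposition~\ref{p:main},
Lemma~\ref{l:fold} and Locality, there is a family
$\Psi^*=\Theta\Phi^T\Theta^{-1}$ that agrees with $\Psi$ on all embedded,
folding and unfolding exchanges. (The last two types do not occur on a
once-punctured surface.)

Consider an annular exchange. Passing to its inverse if necessary, we have
$a=c$ and $b\neq d$. If $b$ and $d$ are sides of the same triangle outside
the annulus, exchange the third side of this triangle, which separates
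them. The square and the triangle beyond $b$ then form a pentagon with
sides $a,s,s',a,d$, where $s$ and $s'$ differ from $a$ and $d$. The other
four exchanges of this pentagon are embedded, folding or unfolding. By the
composition law, $\Psi$ and $\Psi^*$ agree on the annular exchange of the
pentagon, and by Locality they agree on the original one. They therefore
agree on all exchanges, and $\Psi=\Psi^*$.

Finally, suppose that $\Theta\Phi^T\Theta^{-1}=\Phi^{T'}$. We have
$\varepsilon=1$, since inversion would change $\ord f^T$ from $0$ to $1$.
Then $f^T(\xi X)=f^{T'}(X)$. If $N\geq 2$, Lemma~\ref{l:binom}(3) shows
that any factor $N/t$ of the first factorization and any factor $N/t'$ of
the second are equal or coprime. So $T=T'$ in all cases. Next, $\xi^t=1$
for all $t\in T$, so $\xi=1$. If self-folded triangles exist, the formulas
for an unfolding exchange give $\mu(X)=X$ and $\rho=1$. Thus $\Theta$ is
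trivial, and Theorem~\ref{t:main} is proved. \qed

\section{Proof of Theorem \ref{t:classical}}

Penner's lambda lengths \cite{Pen} provide coordinates on the decorated
Teichm\"uller space for every ideal triangulation. Under an exchange they
transform by the Ptolemy relation $X_i'=(X_aX_c+X_bX_d)/X_i$, the other
coordinates being fixed. The resulting coordinate changes satisfy the
composition law, and they are local by Hatcher's theorem. They are not
gauge conjugate to $\Phi$, because for an embedded exchange $X_i'$
involves the sides of the square.

Now let $\Psi$ be a local family of Poisson isomorphisms. The derivation
$X_e^{-1}\{X_e,\cdot\}$ multiplies $[m]$ by $\sum_j\sigma_{ej}m_j$. Using
it in place of conjugation by $X_e$, Step~1 of the proof of
Proposition~\ref{p:hom} shows that embedded exchanges are homogeneous.
They are therefore given by functions $f,g,h$ as in Section~\ref{s:pent}.
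The brackets of $X_a'$ with $X_i'$ and with $X_b'$ give
\[
X\,\frac{dh}{dX}=-h,\qquad X\,\frac{d(fg)}{dX}=fg .
\]
So $h=\eta X^{-1}$, and $f(X)g(X)=f(X)/f(\eta X^{-1})$ is a constant
multiple of $X$. In particular $\ord f+\deg f=1$, and after an inversion
we may assume $\deg f\ne0$.

A pentagon in the hexagon of Lemma~\ref{l:hex} yields \eqref{e:pent}, with
$\omega=1$ and all $f_k=\eta f$. By Lemma~\ref{l:expand}, $f^t=A+BX^t$ for
some $t\geq1$, with $AB\ne0$. The zeros of the right side are simple, so
$t=1$. After a rescaling, $f=\kappa(1+X)$. Since $f(X)/f(\eta X^{-1})$ is
a multiple of $X$, we get $\eta=1$, and then $c_0=a_0b_0$ gives
$\kappa=1$. So $\Psi=\Phi$ on embedded exchanges. The arguments of
Section~\ref{s:proof}, with $T=\{1\}$, do not use the assumption
$\omega\neq1$, and they complete the proof. \qed

\end{document}
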